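\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\bl}{\mathbf l}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}

\title{EIGENVALUES OF SPECIAL FLOWS\\ OVER TYPICAL INTERVAL EXCHANGE TRANSFORMATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the groups of eigenvalues of the special flows with roof function of bounded variation over a typical interval exchange transformation (IET) of genus at least two: they are exactly the subgroups of $\R$ of rank at most one. The exceptional set of IETs does not depend on the roof function. Likewise, the groups of eigenvalues of the first return maps to finite unions of intervals are exactly the groups of roots of unity. Over a typical rotation, in contrast, both problems admit groups of infinite rank. The bound on the rank fails if bounded variation is weakened to finite $p$-variation for all $p>1$. The upper bounds come from a parameter exclusion for integer pseudo-orbits of the renormalization cocycle, carried out in both directions of time, while the examples are built from long cylinders in prescribed congruence classes.
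\end{abstract}

\tableofcontents

\section{Introduction}

Let $T$ be an ergodic \emph{interval exchange transformation} (IET) of $I=[0,1)$, that is, a bijection which permutes finitely many subintervals by translations, and write $e(x)=\exp(2\pi ix)$. To a function $\varphi:I\to\R$ one attaches the group
\[
\cE(\varphi)=\{s\in\R:\ e(s\varphi)=f\circ T/f \text{ a.e., for some measurable } f \text{ with } |f|=1\}.
\]
If $\varphi$ is positive, this is the group of eigenvalues of the special flow over $T$ with roof $\varphi$. If $\varphi=\one_U$, then $e(\cE(\varphi))$ is the group of eigenvalues of the first return map of $T$ to $U$. The \emph{eigenvalue problem} asks which groups occur, and in particular how many rationally independent frequencies they can contain. Roofs of bounded variation are a natural class for it: they cover the smooth time changes of translation flows, and Katok \cite{Ka} showed that they never produce mixing.

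For rotations the problem goes back to von Neumann \cite{vN} and Kolmogorov \cite{Ko} (see \cite[\S11.3]{KL}). After work of Veech \cite{V69}, Stewart \cite{St}, and Fayad, Katok and Windsor \cite{FKW}, it was found that very large groups occur. Guenais and Parreau \cite[Theorems 3 and 5]{GP} proved that over every rotation with unbounded partial quotients, hence over almost every rotation, there are two-valued roofs, and first return maps to intervals, with infinitely many independent eigenvalues.

In higher genus, Avila and Forni \cite{AF} proved that almost every IET and almost every translation flow is weakly mixing. Avila and Leguil \cite{AL} bounded the Hausdorff dimension of the exceptions, and rates were obtained by Forni \cite{Fo2}, Bufetov and Solomyak \cite{BS}, and Avila, Forni and Safaee \cite{AFS}. Arana-Herrera, Chaika and Forni \cite{ACF} characterized the surfaces that are weakly mixing in almost every direction. Boshernitzan \cite{Bo} showed that the first return map of an ergodic IET to $[0,t)$ is weakly mixing for almost every $t$. In these results the roof is either fixed in advance or chosen at random, so they give no information on the exceptional roofs over a given base, which are the subject of the eigenvalue problem. For translation flows on non-arithmetic Veech surfaces, Avila and Delecroix \cite{AD} bounded the number of independent eigenvalues by the degree of the trace field. Their argument relies on the special structure of these surfaces, and they point to the examples of \cite{GP} as evidence that the general case is more complicated.

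In this paper we solve the eigenvalue problem over typical IETs of higher genus. The base is chosen first, and the roof may depend on it in any way. We know of no earlier bound on the number of eigenvalues in this setting, even for step functions.

Throughout the introduction, $\pi$ is an irreducible permutation on $d$ symbols of genus $g\ge2$, and $T=T_{\lambda,\pi}$ is the IET with length vector $\lambda$ in the simplex $\mathbb P_+^{d-1}$. A subset of $\mathbb P_+^{d-1}$ is \emph{small} if its Hausdorff dimension is less than $d-1$. The \emph{rank} of a subgroup of $\R$ is the dimension of its span over $\Q$. We write $S_n\varphi=\sum_{j<n}\varphi\circ T^j$ and $\T=\R/\Z$.

\begin{thm}\label{main}
For all $\lambda$ outside a small set, and for every function $\varphi$ of bounded variation with $\int\varphi\ne0$, the group $\cE(\varphi)$ has rank at most one.
\end{thm}

Thus none of the translation flows that suspend a typical IET, and none of their Lipschitz time changes, has an irrational linear flow on $\T^2$ as a measurable factor.

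\begin{cor}\label{induced}
For all $\lambda$ outside a small set, the following holds for every finite union of intervals $U\subset I$ of positive length. All eigenvalues of the first return map to $U$ are roots of unity. For every irrational $s$ and every $x\in I$, the sequence $(T^nx,\,sS_n\one_U(x))$ is equidistributed in $I\times\T$.
\end{cor}

There are no further restrictions.

\begin{thm}\label{real}
For almost every $\lambda$ the following holds.
\begin{enumerate}
\item[(a)] Every group of roots of unity is the group of eigenvalues of the first return map of $T$ to some interval $[0,t)$.
\item[(b)] Every subgroup of $\R$ of rank at most one is the group of eigenvalues of a special flow over $T$ whose roof is a step function.
\end{enumerate}
\end{thm}

Theorem~\ref{main} is the case $m=2$ of a statement in which the genus appears as a threshold. We say that $\Phi:I\to\R^m$ is a \emph{coboundary modulo $\Z^m$} if $\Phi\equiv F\circ T-F$ a.e.\ for some measurable $F:I\to\T^m$.

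\begin{thm}\label{general}
For all $\lambda$ outside a small set, the following holds. Let $2\le m\le g$, and let $\tau\in\R^m$ have rationally independent coordinates. If $\Phi:I\to\tau^\perp$ has bounded variation and is a coboundary modulo $\Z^m$, then $\int\Phi=0$.
\end{thm}

This gives weak mixing for all roofs in an explicit class, with no restriction on the number or the position of their discontinuities.

\begin{cor}\label{wm}
For all $\lambda$ outside a small set, the following holds. Let $U_1,\dots,U_k$, with $k<g$, be a partition of $I$ into finite unions of intervals whose total lengths are rationally independent. If $r_1,\dots,r_k>0$ are not all commensurable, then the special flow with roof $\sum r_i\one_{U_i}$ is weakly mixing.
\end{cor}

Both the threshold and the regularity are sharp.

\begin{thm}\label{sharp}
For almost every $\lambda$ the following holds.
\begin{enumerate}
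\item[(a)] The conclusion of Theorem~\ref{general} fails for $m=g+1$.
\item[(b)] There is a roof $r$, bounded away from zero and of finite $p$-variation for every $p>1$, such that $1,\sqrt2\in\cE(r)$.
\end{enumerate}
\end{thm}

The proof of Theorem~\ref{main} combines a version of Veech's criterion \cite{V84} with a parameter exclusion. Two independent eigenvalues produce, at each step of renormalization, two integer vectors, a fixed real combination of which remains bounded. These vectors follow the renormalization cocycle except for jumps at a sparse set of times. The exclusion of \cite{AF}, and its extension in \cite{AFS} which tolerates a small density of exceptional times, follow a prescribed line and use a lower bound for its distance to the origin after a jump. Here no line is prescribed, and a jump can make the bounded combination arbitrarily small. We handle this by running the cocycle backwards as well. Before a sharp drop, the combination is close both to a plane determined by the past and to a plane determined by the future. Typically the first is expanded forwards and the second backwards, and these two properties are incompatible. The possible jumps are dealt with by counting, as in the Erd\H os--Kahane arguments of \cite{BS}.

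\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects facts on expanding maps, cocycles and Hausdorff dimension. In section~\ref{sec:excl} we prove the exclusion theorem for an abstract symplectic cocycle (Theorem~\ref{excl}). In section~\ref{sec:iet} we recall Rauzy--Veech induction and check that this theorem applies to it. Section~\ref{sec:veech} contains the Veech criterion for functions of bounded variation (Proposition~\ref{criterion}). The results stated above are derived in section~\ref{sec:results}.

\section{Preliminaries}\label{sec:prelim}

Vectors carry the supremum norm $|\cdot|$ and matrices the associated operator norm. In particular a nonzero integer matrix has norm at least one. We put $\|A\|_0=\max(\|A\|,\|A^{-1}\|)$.

\subsection{Expanding maps}\label{ss:exp}

Let $\Delta$ be a simplex compactly contained in $\mathbb P^{d-1}_+$, partitioned up to a null set into countably many sets $\Delta^{(l)}$ of positive measure. Let $\cR$ map each $\Delta^{(l)}$ bijectively onto $\Delta$, with inverse given projectively by a nonnegative invertible matrix. Let $\Delta^\infty$ be the set on which all iterates of $\cR$ are defined. Each $\lambda\in\Delta^\infty$ has an itinerary $(l_n)_{n\ge0}$, and $\Delta^{\bl}$ denotes the cylinder of points whose itinerary begins with the word $\bl$.

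By \cite[Lemma 2.1]{AF}, $\cR$ preserves a probability measure $\mu$ equivalent to Lebesgue measure, and there is $K\ge1$ such that
\begin{equation}\label{dist}
K^{-1}\mu(Y)\le\mu(\cR^{-n}Y\mid\Delta^{\bl})\le K\mu(Y)
\end{equation}
for every measurable $Y$ and every word $\bl$ of length $n$. In particular $\mu$ is ergodic. For cylinders, \eqref{dist} says that $\mu(\Delta^{\bl\bl'})/\mu(\Delta^{\bl})\mu(\Delta^{\bl'})\in[K^{-1},K]$, which is symmetric under time reversal. So the probability of a block of symbols changes by a factor at most $K$ when we condition on earlier symbols, and also when we condition on later symbols.

\subsection{Cocycles}

Let $A:\Delta\to GL(d,\Z)$ be constant on each $\Delta^{(l)}$. For a given $\lambda$ we write
\[
A_n=A(\cR^n\lambda),\qquad A_{k,n}=A_{n-1}\cdots A_k ,
\]
and $A^{\bl}$ denotes the value of $A_{0,n}$ on a cylinder $\Delta^{\bl}$ of length $n$. The cocycle $(\cR,A)$ is \emph{fast decaying} if there are $C,\kappa>0$ such that
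\[
\sum_{\mu(\Delta^{(l)})\le t}\mu(\Delta^{(l)})\le Ct^\kappa\quad(0<t<1),\qquad\int\|A\|_0^\kappa\,d\mu<\infty .
\]
We assume this from now on.

\subsection{Hausdorff dimension}

A finite union of small sets is small, and small sets are null. We use the following two facts.

\begin{thm}[{\cite[Theorem 29]{AD}, \cite[Theorem 2.5]{AFS}}]\label{HD}
The set $\Delta\setminus\Delta^\infty$ is small. If $Y_n$ is a union of cylinders of length $n$, and $\mu(Y_n)\le Ce^{-cn}$ for some $C,c>0$, then $\limsup Y_n$ is small.
\end{thm}

\begin{lemma}\label{tail}
For every $\varepsilon>0$ there is $R>1$ such that, for all $\lambda$ outside a small set and all sufficiently large $N$,
\[
\sum_{n<N,\ \|A_n\|_0>R}\log\|A_n\|_0\le\varepsilon N .
\]
\end{lemma}

\begin{proof}
Let $f=\kappa\log\|A\|_0\cdot\one_{\{\|A\|_0>R\}}$. Since $e^f-1\ge0$, conditioning successively and using \eqref{dist} gives
\[
\int\exp\Big(\sum_{n<N}f\circ\cR^n\Big)d\mu\le\Big(1+K\int(e^f-1)\,d\mu\Big)^N\le e^{\kappa\varepsilon N/2}
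\]
if $R$ is large. So the inequality of the lemma fails on a union of cylinders of length $N$ of measure at most $e^{-\kappa\varepsilon N/2}$, and Theorem~\ref{HD} applies.
\end{proof}

\section{Exclusion of parameters}\label{sec:excl}

Let $(\cR,A)$ be fast decaying. We assume that $A$ preserves a rational subspace $H\subset\R^d$ of dimension $2g$ and a symplectic form on $H$, and that
\begin{enumerate}
\item[(H1)] the matrices $A^{\bl}|_H$ are Zariski dense in $\Sp(H)$;
\item[(H2)] the Lyapunov exponents of $A|_H$ are nonzero.
\end{enumerate}
Let $\Lambda=H\cap\Z^d$, and identify $\Lambda^m$ with the set of $d\times m$ matrices with columns in $\Lambda$.

\begin{thm}\label{excl}
There is $\varepsilon_0>0$ such that the following holds for all $\lambda$ outside a small set. Let $m\le g$ and $\tau\in\R^m$, and let $(M_n)_{n\ge0}$ be any sequence in $\Lambda^m$ such that
\begin{equation}\label{cost}
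\limsup_{N\to\infty}\frac1N\sum_{n<N}\log\big(1+\|M_{n+1}-A_nM_n\|\big)<\varepsilon_0 .
\end{equation}
If $M_n\tau\ne0$ for all large $n$, then the sequence $M_n\tau$ is unbounded.
\end{thm}

We first show that a fixed subspace of dimension at most $g$ is likely to be expanded, in either direction of time. By (H2) and Oseledets' theorem, the stable space $E^s(\lambda)\subset H$ is almost surely Lagrangian. The density point argument in the next lemma is of the kind used in \cite[\S5]{AF}.

\begin{lemma}\label{transv}
If $P\subset H$ is a subspace of dimension at most $g$, then $E^s\cap P=\{0\}$ almost surely.
\end{lemma}

\begin{proof}
We may assume $\dim P=g$. The function $f(P)=\mu\{E^s\cap P\ne\{0\}\}$ is upper semicontinuous on the Grassmannian of $g$-planes. On a cylinder $\Delta^{\bl}$ of length $n$ we have $E^s=(A^{\bl})^{-1}E^s\circ\cR^n$, so \eqref{dist} gives
\[
\mu\big(E^s\cap P=\{0\}\mid\Delta^{\bl}\big)\ge K^{-1}\big(1-f(A^{\bl}P)\big).
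\]
Suppose $f(P)>0$. By martingale convergence the left side is arbitrarily small for suitable $\bl$. By compactness there is then a $g$-plane $P_\infty$ with $f(P_\infty)=1$. So every element of the support of the law of $E^s$ meets $P_\infty$ nontrivially. By \eqref{dist}, this support is mapped into itself by every $(A^{\bl})^{-1}$. If $E_0$ belongs to it, then $E_0\cap A^{\bl}P_\infty\ne\{0\}$ for all $\bl$. By (H1), $E_0\cap BP_\infty\neq\{0\}$ for all $B\in\Sp(H)$, so every Lagrangian subspace meets $P_\infty$.

This is impossible. In a suitable symplectic basis, $P_\infty$ is spanned by $e_i,f_i$ for $i\le p$ and $e_i$ for $p<i\le p+q$, where $2p+q=g$. The vectors $e_i+e_{i+p+q}$, $f_i-f_{i+p+q}$ for $i\le p$, and $f_i$ for $p<i\le p+q$, span a Lagrangian complement.
\end{proof}

\begin{prop}\label{expand}
There is $a>0$ with the following property. For every $\eta>0$, all sufficiently large $L$, and every subspace $P\subset H$ of dimension at most $g$, each of the two events
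\[
\big\{|A_{0,L}v|\ge e^{aL}|v|\ \text{ for all } v\in P\big\},\qquad\big\{|A_{0,L}^{-1}v|\ge e^{aL}|v|\ \text{ for all } v\in P\big\}
\]
has measure at least $1-\eta$.
\end{prop}

\begin{proof}
Let $a>0$ be smaller than the least positive exponent. Suppose that the assertion on the first event fails along a sequence $L_k\to\infty$, for subspaces $P_k$. We may assume that these have dimension $g$ and converge to some $P$. By Lemma~\ref{transv}, for almost every $\lambda$ the angle between $P_k$ and $E^s(\lambda)$ is bounded below for large $k$. By Oseledets' theorem, $\lambda$ then belongs to the first event for all large $k$. Dominated convergence gives a contradiction.

For the second event, extend the itinerary to a two-sided stationary process and reverse time. The process $(l_{-1-n})_{n\ge0}$, with the inverse matrices, satisfies \eqref{dist}, (H1) and (H2). These properties and log-integrability are all that we used above. Finally, $A_{-L,0}^{-1}$ has the same law as $A_{0,L}^{-1}$.
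\end{proof}

\begin{proof}[Proof of Theorem~\ref{excl}]
Adding zero columns to $M_n$ and zero coordinates to $\tau$, we may assume $m=g$.

\smallskip\noindent\emph{Choice of constants.}
Take $a$ from Proposition~\ref{expand}, and $R$ from Lemma~\ref{tail} with $\varepsilon=a/4$. Choose $\delta>0$, and then $\eta>0$, so that
\begin{equation}\label{const}
6\delta(a+\log R)\le a/4,\qquad 8e\,(K\eta)^\delta\le e^{-1}.
\end{equation}
Fix $L$ as in Proposition~\ref{expand}, with $e^{aL}>3$. We say that a matrix $G$ \emph{expands} a subspace $P$ if $|Gv|\ge e^{aL}|v|$ for all $v\in P$. The sum $Z(s)=\sum_{E\in\Lambda^g}(1+\|E\|)^{-s}$ tends to $1$ as $s\to\infty$. Fix $s$ with $Z(s)^L\le2$, and put
\[
\varepsilon_0=\min\Big(\frac1{sL},\frac\delta{2L}\Big),\qquad G_j=A_{jL,(j+1)L}.
\]

\smallskip\noindent\emph{The excluded parameters.}
A \emph{datum of length $N$} consists of matrices $M_0,E_0,\dots,E_{NL-1}\in\Lambda^g$ with
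\[
\log(1+\|M_0\|)+\sum_{i<NL}\log(1+\|E_i\|)\le\varepsilon_0NL ,
\]
together with a set $\cS\subset\{0,\dots,N\}$ containing $N$. The number of data is at most
\[
e^{s\varepsilon_0NL}Z(s)^{NL+1}2^N\le2(4e)^N .
\]
In each datum, at most $\varepsilon_0NL/\log2\le\delta N$ of the $E_i$ are nonzero.

Fix a datum. For $\lambda\in\Delta^\infty$ define $M_{n+1}=A_nM_n+E_n$. For $0\le j\le N$ let $j^*=\min\{i\in\cS:i\ge j\}$ and
\begin{equation}\label{back}
M'_j=M_{jL}-A_{jL,j^*L}^{-1}M_{j^*L}=-\sum_{i=jL}^{j^*L-1}A_{jL,i+1}^{-1}E_i .
\end{equation}
Let $P_j$ and $P'_j$ be the spans of the columns of $M_{jL}$ and of $M_j'$. They are subspaces of $H$ of dimension at most $g$. The subspace $P_j$ depends only on the symbols $l_i$ with $i<jL$. By the last expression in \eqref{back}, $P_j'$ depends only on the symbols $l_i$ with $jL\le i<NL$.

Call $j<N$ \emph{forward bad} if $G_j$ does not expand $P_j$, and \emph{backward bad} if $G_j^{-1}$ does not expand $P'_{j+1}$. Reveal the blocks of $L$ symbols in increasing order. By Proposition~\ref{expand} and \eqref{dist}, any $k$ given indices are all forward bad with probability at most $(K\eta)^k$. Revealing the blocks in decreasing order gives the same bound for backward bad indices.

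Let $Y_N$ be the set of $\lambda$ for which some datum of length $N$ has at least $\delta N$ forward bad indices, or at least $\delta N$ backward bad indices. It is a union of cylinders of length $NL$, and by \eqref{const}
\[
\mu(Y_N)\le2(4e)^N\cdot2\cdot2^N(K\eta)^{\delta N}\le4e^{-N}.
\]
By Theorem~\ref{HD}, $\limsup Y_N$ is small. We exclude this set, the set $\Delta\setminus\Delta^\infty$, and the exceptional set of Lemma~\ref{tail}.

\smallskip\noindent\emph{The remaining parameters.}
Let $\lambda$ be a remaining parameter, and let $M_n,\tau$ be as in the statement. Changing finitely many $M_n$, we may assume that $M_n\tau\ne0$ for all $n$. Put $E_n=M_{n+1}-A_nM_n$ and
\[
v_j=M_{jL}\tau,\qquad w_j=\log\|G_j\|_0,\qquad y_j=\log|v_j|+\sum_{i<j}w_i .
\]
Let $N$ be large. By \eqref{cost}, the matrices $M_0,E_0,\dots,E_{NL-1}$ form a datum together with the set
\[
\cS=\{j\le N:\ y_j<y_i\text{ for all }j<i\le N\}.
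\]
For this set, $j^*$ is the last index at which $y$ attains its minimum on $[j,N]$.

Call $j<N$ \emph{regular} if it is neither forward nor backward bad and $E_i=0$ for $jL\le i<(j+1)L$. Since $\lambda\notin Y_N$, at most $3\delta N$ indices are not regular. If $j$ is regular, then $v_{j+1}=G_jv_j$ with $v_j\in P_j$, so
\begin{equation}\label{grow}
|v_{j+1}|\ge e^{aL}|v_j|,\qquad y_{j+1}\ge y_j+aL+w_j .
\end{equation}

We claim that \emph{every regular index belongs to $\cS$}. Suppose that $j$ is regular and $j\notin\cS$. Then $(j+1)^*=j^*$ and $y_{j^*}\le y_j$. The two vectors
\[
z=A_{jL,j^*L}^{-1}v_{j^*},\qquad G_jz=A_{(j+1)L,j^*L}^{-1}v_{j^*}
\]
have norm at most
\[
\exp\Big(\sum_{j\le i<j^*}w_i\Big)|v_{j^*}|=e^{y_{j^*}-y_j}|v_j|\le|v_j| .
\]
The vector $u=v_{j+1}-G_jz=M'_{j+1}\tau$ lies in $P'_{j+1}$, and by \eqref{grow}
\[
|u|\ge(e^{aL}-1)|v_j|>2|v_j|\ge|v_j-z|=|G_j^{-1}u| .
\]
So $j$ is backward bad. This contradiction proves the claim.

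By the claim, the least element of $\cS$ is at most $3\delta N$. Hence
\[
\min_{j\le N}y_j=\min_{j\le3\delta N}y_j\qquad\text{for all large }N .
\]
Since $3\delta<1$, induction on $N$ shows that $y_j\ge-C$ for all $j$, for some constant $C$.

Let $J$ be the set of regular $j$ with $j+1\in\cS$. By the claim, $J$ omits at most $6\delta N$ indices $j<N$. As $y$ increases along $\cS$, \eqref{grow} gives $y_N\ge-C+\sum_{j\in J}(aL+w_j)$. By Lemma~\ref{tail},
\[
\sum_{j<N,\ j\notin J}w_j\le6\delta NL\log R+\frac a4NL .
\]
Therefore, by \eqref{const},
\[
\log|v_N|\ge-C+(1-6\delta)aNL-\sum_{j<N,\ j\notin J}w_j\ge-C+\frac a2NL ,
\]
and $v_N$ is unbounded.
\end{proof}

\section{Interval exchange transformations}\label{sec:iet}

We refer to \cite{Vi} for the standard facts in this section. A permutation is a pair $\pi=(\pi_t,\pi_b)$ of orderings of an alphabet of $d$ letters, called the top and bottom rows. The IET $T_{\lambda,\pi}$ translates the interval $I_\alpha$, of length $\lambda_\alpha$, by
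\[
(\Omega_\pi\lambda)_\alpha=\sum_{\pi_b(\beta)<\pi_b(\alpha)}\lambda_\beta-\sum_{\pi_t(\beta)<\pi_t(\alpha)}\lambda_\beta .
\]
The matrix $\Omega_\pi$ is antisymmetric. Its image $H(\pi)=(\ker\Omega_\pi)^\perp$ has dimension $2g$, where $g$ is the genus of $\pi$. It contains positive vectors, and it carries the symplectic form $\omega(\Omega_\pi u,z)=\langle u,z\rangle$. For $c\in\R^d$ we write $\hat c$ for the function equal to $c_\alpha$ on $I_\alpha$.

\subsection{Rauzy--Veech induction}

One step of induction compares the lengths of the last letters of the two rows. The longer is the winner $\alpha$, the shorter is the loser $\beta$, and $T_{\lambda,\pi}$ is replaced by its first return map $T_{\lambda',\pi'}$ to $[0,\sum_\nu\lambda_\nu-\lambda_\beta)$. With $B=\mathrm{Id}+e_\beta e_\alpha^{t}$ we have
\[
\lambda=B^t\lambda',\qquad B\,\Omega_\pi B^t=\Omega_{\pi'} .
\]
So $B$ maps $H(\pi)$ symplectically onto $H(\pi')$, and $\Omega_\pi\Z^d$ onto $\Omega_{\pi'}\Z^d$. These steps are the arrows of the Rauzy diagram, which is strongly connected. A path $\xi$ in the diagram has a matrix $B_\xi$, the product of the matrices of its arrows from right to left.

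Repeating the top arrow at $\pi$, or the bottom arrow, until $\pi$ recurs gives the \emph{top cycle} or the \emph{bottom cycle} at $\pi$. If $\alpha$ is its winner, its matrix is
\begin{equation}\label{cycle}
z\mapsto z\pm z_\alpha\,\Omega_\pi e_\alpha .
\end{equation}
Every letter is last in one of the rows at some vertex. The first letter $\alpha_0$ of the top row is the same at all vertices, so there is a vertex $\pi_*$ at which $\alpha_0$ is last in the bottom row. At this vertex
\begin{equation}\label{star}
\Omega_{\pi_*}e_{\alpha_0}=-\sum_{\beta\ne\alpha_0}e_\beta .
\end{equation}

\subsection{The Rauzy--Veech group}

Let $\Gamma_\pi\subset\Sp(H(\pi))$ be the group generated by the matrices of the loops at $\pi$. The next lemma is contained, for permutations without marked points, in the work of Avila, Matheus and Yoccoz \cite{AMY} and Guti\'errez-Romo \cite{GR}. We include a proof, using their transvections, which covers every irreducible permutation.

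\begin{lemma}\label{group}
The matrices of the loops at $\pi$ are Zariski dense in $\Sp(H(\pi))$. The $\Gamma_{\pi_*}$-orbit of $\Omega_{\pi_*}e_{\alpha_0}$ generates the lattice $\Omega_{\pi_*}\Z^d$.
\end{lemma}

\begin{proof}
By strong connectedness, the matrix of a path from $\pi$ to $\pi'$ conjugates $\Gamma_\pi$ to $\Gamma_{\pi'}$. Let $D_v(z)=z+\omega(v,z)v$. We claim that $D_{\Omega_\pi e_\nu}\in\Gamma_\pi$ for every vertex $\pi$ and every letter $\nu$. By \eqref{cycle} this holds when $\nu$ is last in one of the rows. It is therefore enough to see that it propagates along an arrow $\pi\to\pi'$, with winner $\alpha$ and loser $\beta$. The vector $B^{-1}\Omega_{\pi'}e_\nu=\Omega_\pi B^te_\nu$ equals $\Omega_\pi e_\nu$ if $\nu\ne\beta$. If $\nu=\beta$, it equals
\[
\Omega_\pi(e_\beta+e_\alpha)=D_{\Omega_\pi e_\alpha}^{\pm1}(\Omega_\pi e_\beta).
\]
In both cases the transvection along it lies in $\Gamma_\pi$, and the claim follows.

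We now work at $\pi_*$ and put $v_\beta=\Omega_{\pi_*}e_\beta$. By \eqref{star}, $D_{v_\beta}v_{\alpha_0}=v_{\alpha_0}-v_\beta$ for $\beta\ne\alpha_0$. This gives the second assertion.

The Zariski closure $\mathsf G$ of the monoid of loop matrices is a group, so it contains $\Gamma_{\pi_*}$. The set $X=\{v:D_v\in\mathsf G\}$ is algebraic and $\mathsf G$-invariant. It is a cone, because the powers of $D_v$ are Zariski dense in the one-parameter group $D_v^t:z\mapsto z+t\omega(v,z)v$. Hence $X$ contains the image of the map
\[
(t_0,(t_\beta))\mapsto t_0\prod_{\beta\ne\alpha_0}D_{v_\beta}^{t_\beta}\,v_{\alpha_0},
\]
whose derivative at $(1,0)$ is onto $H(\pi_*)$. So $X=H(\pi_*)$. Transvections generate the symplectic group, and the first assertion follows at $\pi_*$, hence at every vertex.
\end{proof}

\subsection{Elimination for IETs}\label{ss:elim}

Fix a loop $\gamma$ at $\pi$ such that $B_\gamma$ is positive and no proper prefix of $\gamma$ is a suffix of $\gamma$. Such a loop is obtained by placing many bottom cycles before a positive loop, and many top cycles after it. Let $\Delta=B_\gamma^t\mathbb P_+^{d-1}$. Let $\cR$ be the first return map of the normalized induction to $\Delta\times\{\pi\}$, and let $A$ be the matrix of the return path. Every return path begins with $\gamma$, so $A$ is positive.

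The map $\cR$ is of the type described in section~\ref{ss:exp}. The cocycle $(\cR,A)$ is fast decaying by \cite[\S3]{AL}, which builds on \cite{AGY}. It satisfies (H2) on $H=H(\pi)$ by \cite{Fo1,AV}. Every matrix $B_\xi B_\gamma$, with $\xi$ a loop at $\pi$, is of the form $A^{\bl}$, so (H1) follows from Lemma~\ref{group}. Thus Theorem~\ref{excl} applies to $(\cR,A)$.

Let $\lambda\in\Delta^\infty$, normalized so that $I=[0,1)$. Then $T=T_{\lambda,\pi}$ is minimal and uniquely ergodic. It satisfies Keane's condition: the left endpoints of the intervals $I_\alpha$, $\alpha\ne\alpha_0$, lie on distinct infinite orbits.

The $n$-th return to $\Delta$ corresponds to the first return map $T_n$ of $T$ to an interval $I^{(n)}=[0,\ell_n)$. It exchanges intervals $I^{(n)}_\alpha$ of lengths $\lambda_\alpha^{(n)}$, and the vector of return times is $h^{(n)}=A_{0,n}(1,\dots,1)^t$. The \emph{floors of level $n$}, namely $T^jI_\alpha^{(n)}$ for $0\le j<h_\alpha^{(n)}$, form a partition of $I$ into intervals, each contained in some $I_\beta$. The entry $A_n(\alpha,\beta)$ counts the visits of the $T_n$-orbit of $I^{(n+1)}_\alpha$ to $I^{(n)}_\beta$ before its return to $I^{(n+1)}$. Since $\lambda^{(n)}=A_n^t\lambda^{(n+1)}$, $A_n$ is positive and $\Delta$ is compactly contained in $\mathbb P_+^{d-1}$, there is $c_0>0$ such that
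\begin{equation}\label{lengths}
\lambda^{(n)}_\alpha\ge\max(\ell_{n+1},c_0\ell_n),\qquad d\,\ell_{n+1}\le\ell_n\le\|A_n\|\ell_{n+1},\qquad\min_\alpha h^{(n+1)}_\alpha\ge\max_\alpha h_\alpha^{(n)} .
\end{equation}

A function $\Phi$ on $I$ \emph{induces} the function $\Phi_n$ on $I^{(n)}$ which equals $S_{h_\alpha^{(n)}}\Phi$ on $I_\alpha^{(n)}$. It has the same integral as $\Phi$. The function $\hat c$ induces the function with values $A_{0,n}c$. We also use inducing on other subintervals, and recall two elementary facts. Functions that induce the same function are cohomologous. A function is a coboundary modulo $\Z^m$ if and only if the induced function is one for the first return map.

\section{A Veech criterion for functions of bounded variation}\label{sec:veech}

In this section $\lambda\in\Delta^\infty$ is fixed, and $\Phi:I\to\R^m$ is a function of total variation $V<\infty$. We assume that $\Phi\equiv F\circ T-F$ almost everywhere, with $F:I\to\T^m$ measurable. The distance to $0$ in $\T^m$ is written $\|\cdot\|$. Floors of the same level are disjoint intervals, so $\Phi_n$ has oscillation at most $V$ on each $I_\alpha^{(n)}$.

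The classical criterion \cite{V84} uses that $F$ is almost constant on $I^{(n)}$. We do not have this for a general $\Phi$, so we first pass to a suitable iterate of $I^{(n)}$.

\begin{lemma}\label{floor}
For $n\ge2$ there are an integer $0\le j_n<h_{\alpha_0}^{(n-1)}$ and a measurable function $F_n:I^{(n)}\to\T^m$ with the following properties. The function $u_n=S_{j_n}\Phi$ has oscillation at most $V$ on $I^{(n)}$,
\[
\Psi_n:=\Phi_n+u_n\circ T_n-u_n\equiv F_n\circ T_n-F_n\quad\text{a.e. on }I^{(n)},
\]
and
\begin{equation}\label{Fn}
\frac1{\ell_n}\int_{I^{(n)}}\|F_n\|\le o(1)\,\|A_{n-1}\|\,\|A_{n-2}\|\qquad(n\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lengths}, $I^{(n)}\subset I^{(n-1)}_{\alpha_0}$. So the sets $J_j=T^jI^{(n)}$, for $0\le j<q:=h_{\alpha_0}^{(n-1)}$, are disjoint intervals, and $T^j$ is a translation on $I^{(n)}$. This gives the bound on the oscillation. Also
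\[
1=\sum_\alpha\lambda_\alpha^{(n)}h_\alpha^{(n)}\le\ell_n\|A_{n-1}\|\|A_{n-2}\|\max_\alpha h_\alpha^{(n-2)}\le\|A_{n-1}\|\|A_{n-2}\|\,q\ell_n .
\]
Extend $F$ periodically, and let $\vartheta_n=\sup_{|y|\le\ell_n}\int_I\|F(x+y)-F(x)\|\,dx$. Then $\vartheta_n\to0$, and
\[
\sum_{j<q}\int_{J_j}\int_{J_j}\|F(x)-F(x')\|\,dx\,dx'\le2\ell_n\vartheta_n .
\]
So there are $j_n<q$ and $z\in\T^m$ with $\int_{J_{j_n}}\|F-z\|\le2\vartheta_n/q$. Take $F_n=F\circ T^{j_n}-z\equiv F+u_n-z$.
\end{proof}

Applied to $\Phi=s\hat c$, for which $u_n$ is constant, the lemma gives back Veech's criterion. We record the rational case.

\begin{cor}\label{rational}
For almost every $\lambda$, if $c\in\Z^d$ and $s\in\Q\cap\cE(\hat c)$, then $sc\in\Z^d$.
\end{cor}

\begin{proof}
Along a subsequence on which $\|A_{n-1}\|\|A_{n-2}\|$ is bounded, \eqref{Fn} and \eqref{lengths} give $\dist(sA_{0,n}c,\Z^d)\to0$. As $s$ is rational, $sA_{0,n}c\in\Z^d$ for some $n$, and $A_{0,n}\in GL(d,\Z)$.
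\end{proof}

The next lemma will keep our integer vectors close to $H$. It is a form of the invariance of the boundary operator of Marmi, Moussa and Yoccoz \cite{MMY}. Let $p_{n,\alpha}$ be the left endpoint of $I^{(n)}_\alpha$.

\begin{lemma}\label{boundary}
For every $b\in\ker\Omega_\pi\cap\Z^d$, the sequence $\sum_\alpha b_\alpha\Phi_n(p_{n,\alpha})$ is bounded.
\end{lemma}

\begin{proof}
Since $\Omega_\pi b=0$, we may put
\[
\theta_\alpha=\sum_{\pi_t(\beta)<\pi_t(\alpha)}b_\beta=\sum_{\pi_b(\beta)<\pi_b(\alpha)}b_\beta .
\]
Let $\Theta:I\to\Z$ equal $\theta_\alpha$ on the orbit of $p_{0,\alpha}$, for each $\alpha$, and vanish elsewhere. By Keane's condition, the only coincidence among these orbits is between $\alpha_0$ and the first letter of the bottom row, and $\theta$ vanishes at both. So $\Theta$ is well defined, bounded and $T$-invariant. Put $\Theta(1)=\sum_\beta b_\beta$, and define an additive function of intervals by $\nu([x,y))=\Theta(y)-\Theta(x)$.

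The two expressions for $\theta_\alpha$ give $\nu(I_\alpha)=b_\alpha=\nu(TI_\alpha)$. Together with the invariance of $\Theta$, this gives $\nu(TJ)=\nu(J)$ for every interval $J=[x,y)$ contained in some $I_\alpha$. So all floors over $I_\alpha^{(n)}$ have the same mass $b^{(n)}_\alpha=\nu(I_\alpha^{(n)})$, and $A_{0,n}^tb^{(n)}=b$. The vectors $b^{(n)}$ are bounded. If $0=x_0<x_1<\dots$ are the endpoints of the floors of level $n$, summation by parts gives
\[
\Big|\sum_\alpha b^{(n)}_\alpha\Phi_n(p_{n,\alpha})\Big|=\Big|\sum_i\Phi(x_i)\big(\Theta(x_{i+1})-\Theta(x_i)\big)\Big|\le\sup|\Theta|\,(V+2\sup|\Phi|).
\]
The maps $b\mapsto b^{(n)}$ form a bounded, hence finite, set of automorphisms of the lattice $\ker\Omega_\pi\cap\Z^d$. Applying the last estimate to the finitely many preimages of $b$ proves the lemma.
\end{proof}

\begin{prop}\label{criterion}
Assume in addition that $\Phi$ takes values in a subspace $W\subset\R^m$ with $W\cap\Z^m=\{0\}$. Then there are $C>0$ and matrices $M_n\in\Lambda^m$, $n\ge2$, such that:
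\begin{enumerate}
\item[(i)] every row of $M_n$ is within distance $C$ of $W$;
\item[(ii)] $(\lambda^{(n)})^tM_n\to\int\Phi$;
\item[(iii)] $\|M_{n+1}-A_nM_n\|\le C\|A_n\|$;
\item[(iv)] for each $R$, we have $M_{n+1}=A_nM_n$ for all sufficiently large $n$ such that $\|A_{n-2}\|$, $\|A_{n-1}\|$ and $\|A_n\|$ are at most $R$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\rho\in(0,1/2)$ so that every nonzero $k\in\Z^m$ with $|k|\le3V+1$ satisfies $\dist(k,W)>2\rho$. Then:
\begin{quote}
$(*)$ If $w,w'\in W$ and $|w-w'|\le3V$, and if $w,w'$ are within $\rho$ of integer vectors $k,k'$ respectively, then $k=k'$.
\end{quote}
The function $\Psi_n$ takes values in $W$ and has oscillation at most $3V$ on $I_\alpha^{(n)}$. If some value of $\Psi_n$ on $I_\alpha^{(n)}$ is within $\rho$ of an integer vector, let $c_{n,\alpha}$ be that vector. It is unique by $(*)$. Otherwise let $c_{n,\alpha}$ be any integer vector within distance $1$ of such a value. In both cases
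\begin{equation}\label{close}
|c_{n,\alpha}-\Phi_n(x)|\le2V+1\qquad\text{for all }x\in I_\alpha^{(n)} .
\end{equation}
Let $C_n$ be the $d\times m$ matrix with rows $c_{n,\alpha}$. By \eqref{close}, and since $\Phi_{n+1}$ is induced by $\Phi_n$, the matrices $C_n$ satisfy (i), (ii) and (iii).

We check (iv) for $C_n$. Call $n$ \emph{good} if the three norms in (iv) are at most $R$. Fix $\sigma>0$ with $2(R+1)\sigma\le\rho$, and a letter $\alpha$. Let $r\le R$ be the return time of $I_\alpha^{(n+1)}$ to $I^{(n+1)}$ under $T_n$. For good $n\to\infty$, \eqref{Fn} shows that the sets $\{\|F_n\|>\sigma\}$ and $\{\|F_{n+1}\|>\sigma\}$ have measure $o(\ell_n)$. On the other hand $\lambda_\alpha^{(n+1)}\ge c_0\ell_n/R$. Since $T_n$ and $T_{n+1}$ preserve measure, for large good $n$ there is $x\in I_\alpha^{(n+1)}$ such that the vectors
\[
\Psi_{n+1}(x),\qquad\Psi_n(T_n^ix)\quad(0\le i<r)
\]
are all within $2\sigma$ of $\Z^m$. By $(*)$, the nearby integer vectors are $c_{n+1,\alpha}$ and $c_{n,\beta_i}$, where $T_n^ix\in I^{(n)}_{\beta_i}$. Now
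\[
\Psi_{n+1}(x)-\sum_{i<r}\Psi_n(T_n^ix)=\big(u_{n+1}(T_{n+1}x)-u_{n+1}(x)\big)-\big(u_n(T_{n+1}x)-u_n(x)\big).
\]
This vector lies in $W$, has norm at most $2V$, and is within $\rho$ of row $\alpha$ of $C_{n+1}-A_nC_n$. By $(*)$, with $w'=k'=0$, that row vanishes. This proves (iv) for $C_n$.

It remains to move the columns into $H$. Every letter occurs among the $\beta_i$, because $A_n$ is positive. As $\sigma$ was arbitrary, the distance from the rows of $C_n$ to $W$ tends to zero along good $n$. Let $b\in\ker\Omega_\pi\cap\Z^d$. By Lemma~\ref{boundary} and \eqref{close}, the integer vectors $b^tC_n$ are bounded. Along good $n$ their distance to $W$ tends to zero, so they vanish for large good $n$. Letting $b$ run over a basis, we see that the columns of $C_n$ stay at bounded distance from $H$. For large good $n$, the columns of $C_n$ and of $C_{n+1}=A_nC_n$ lie in $H$.

The lattice $\Lambda=H\cap\Z^d$ is a direct summand of $\Z^d$. Let $\Pi:\Z^d\to\Lambda$ be a linear projection, and put $M_n=\Pi C_n$. Then $M_n-C_n$ is bounded, and it vanishes at $n$ and at $n+1$ for large good $n$. So (i)--(iv) pass to $M_n$.
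\end{proof}

\section{Derivation of the main results}\label{sec:results}

\subsection{The bound on the rank}

\begin{proof}[Proof of Theorem~\ref{general}]
The projective map $B_\gamma^t:\mathbb P_+^{d-1}\to\Delta$ preserves Hausdorff dimension. Up to scaling, $T_{\lambda,\pi}$ is a first return map of $T_{B_\gamma^t\lambda,\pi}$ to a subinterval. Extending $\Phi$ by zero preserves the hypotheses and the integral. So it suffices to treat $\lambda\in\Delta$.

Take $\lambda\in\Delta^\infty$ outside the exceptional sets of Theorem~\ref{excl} and of Lemma~\ref{tail}, the latter with $\varepsilon=\varepsilon_0/7$ and threshold $R_0$. Let $\Phi$ and $\tau$ be as in the statement, and suppose $\int\Phi\ne0$. The hyperplane $W=\tau^\perp$ contains no nonzero integer vector, so Proposition~\ref{criterion} gives $C$ and $M_n$. We put $M_0=M_1=0$.

By (i), $M_n\tau$ is bounded. By (ii), $M_n\ne0$ for large $n$. Then $M_n\tau\ne0$, since the coordinates of $\tau$ are rationally independent.

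Let $R=\max(R_0,C+1)$ and $a_n=\max(\|A_{n-2}\|,\|A_{n-1}\|,\|A_n\|)$. By (iii) and (iv), for large $n$,
\[
\log\big(1+\|M_{n+1}-A_nM_n\|\big)\le2\log a_n\cdot\one_{\{a_n>R\}} .
\]
By Lemma~\ref{tail}, the left side of \eqref{cost} is at most $6\varepsilon_0/7$. This contradicts Theorem~\ref{excl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $s_1,s_2\in\cE(\varphi)$ are rationally independent, then $\Phi=(s_1\varphi,s_2\varphi)$ is a coboundary modulo $\Z^2$. It takes values in $\tau^\perp$, where $\tau=(s_2,-s_1)$. Theorem~\ref{general} gives $\int\varphi=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{induced}]
Since $1\in\cE(\one_U)$, Theorem~\ref{main} gives $\cE(\one_U)\subset\Q$. This is the first assertion.

For the second, let $\nu$ be a weak limit of the empirical measures of the sequence. The parameters retained above are uniquely ergodic, so the first marginal of $\nu$ is Lebesgue measure. The map $(x,y)\mapsto(Tx,y+s\one_U(x))$ is therefore continuous $\nu$-almost everywhere, and it preserves $\nu$. Let $\nu_x$ be the conditional measures on the fibers. Their Fourier coefficients $f_k(x)=\int e(ky)\,d\nu_x(y)$ satisfy $f_k\circ T=e(ks\one_U)f_k$. For $k\ne0$ we have $ks\notin\cE(\one_U)$, so $f_k=0$ by ergodicity. Thus $\nu$ is Lebesgue measure.
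\end{proof}

\begin{proof}[Proof of Corollary~\ref{wm}]
Let $r$ be the roof, and suppose $0\ne s\in\cE(r)$. Let $1,t_1,\dots,t_p$ be a basis over $\Q$ of the span of $1,sr_1,\dots,sr_k$. Then $1\le p\le k<g$. For some integer $N\ge1$ we have
\[
Nsr=\varphi_0+\sum_{j=1}^pt_j\varphi_j ,
\]
where each $\varphi_j$ is integer valued and constant on each $U_i$. Apply Theorem~\ref{general} to $\Phi=(\varphi_1,\dots,\varphi_p,\sum t_j\varphi_j)$ and $\tau=(t_1,\dots,t_p,-1)$. It gives $\int\varphi_j=0$ for $j\ge1$. The lengths of the $U_i$ are rationally independent, so these $\varphi_j$ vanish. Then all $sr_i$ are rational, a contradiction.
\end{proof}

\subsection{Realization of the groups of rank one}

We begin with two reductions, which are also used in the next subsection. First, almost every IET with permutation $\pi$ has an iterate under induction in $\Delta\times\{\pi\}$, and null sets pull back to null sets \cite{V82}. Extending functions by zero, it is therefore enough to carry out our constructions for almost every $\lambda\in\Delta$. Second, suppose $\varphi\ge0$ is bounded away from zero on some interval. By minimality, $N^{-1}S_N\varphi$ is bounded away from zero on $I$ for large $N$. It is cohomologous to $\varphi$, and it is a step function, or has finite $p$-variation, if $\varphi$ does.

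Our construction moves the endpoint of $[0,t)$ across long cylinders, as is done over rotations in \cite{V69,GP}. In higher genus we must also control the classes of these cylinders. Let $\Lambda_0=\Omega_\pi\Z^d$. Call $(t,c)$ an \emph{admissible pair} if $t=T^j0$ for some $j\ge0$, $c\in\Lambda_0$, and $\one_{[0,t)}$ is cohomologous to $\hat c$. The pair $(0,0)$ is admissible.

\begin{lemma}\label{move}
For almost every $\lambda\in\Delta$ the following holds. Let $(t,c)$ be admissible, let $q,Q\ge1$ be integers, and let $z\in\Lambda_0$ and $\varepsilon>0$. Then there is an admissible pair $(t',c')$ with $t<t'<t+\varepsilon$ and $c'\equiv c+qz\pmod{Q\Lambda_0}$, such that
\[
\one_{[t,t')}=q\chi+u\circ T-u ,
\]
where $\chi$ and $u$ are integer valued and $\{u\ne0\}$ has measure less than $\varepsilon$.
\end{lemma}

\begin{proof}
Fix a path $\xi_*$ from $\pi$ to $\pi_*$, and put $v_*=-B_{\xi_*}^{-1}\Omega_{\pi_*}e_{\alpha_0}\in\Lambda_0$. The loops at $\pi$ act on $\Lambda_0/Q\Lambda_0$ through a finite monoid of automorphisms, which is therefore a group $\Gamma_Q$. By Lemma~\ref{group}, every element of $\Lambda_0/Q\Lambda_0$ is a nonempty sum of elements $B^{-1}v_*$ with $B\in\Gamma_Q$. The conclusion of the lemma can be iterated, so it suffices to treat $z\equiv B^{-1}v_*$.

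Let $k\ge1$. We claim that, almost surely, there are arbitrarily long loops $\xi$ with $B_\xi\equiv B$ such that the path of $\lambda$ begins with $\xi\xi_*$ followed by $k$ bottom cycles at $\pi_*$. Indeed, at any return to $\Delta$ there is a continuation of the path that achieves this, and it can be chosen to depend only on the class of $A_{0,n}$ in $\Gamma_Q$. By \eqref{dist} its conditional probability is bounded below. The claim follows from L\'evy's zero-one law. We take $\lambda$ satisfying the claim for all $Q$, $B$ and $k$.

Let $t=T^j0$, choose $k>\max(q,q/\varepsilon)$, and take such a loop $\xi$. Let $T'$ be the IET reached after $\xi\xi_*$, acting on $[0,\ell)$. Its first interval is $I'_{\alpha_0}=[0,\ell-\delta)$, and on it $T'x=T^hx=x+\delta$, where $h$ is the return time. We take $\xi$ so long that $h>j$. The $k$ bottom cycles force $\ell-\delta>k\delta$. Since $h(\ell-\delta)\le1$, we get $h\delta\le1/k$.

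Put $J=[t,t+\delta)=T^j[0,\delta)$ and $t'=t+q\delta=T^{j+qh}0$. Then $t'-t<\varepsilon$, and $[t,t')$ is the disjoint union of the intervals $T^{ih}J$ for $0\le i<q$. Telescoping gives
\[
\one_{[t,t')}=q\one_J+u\circ T-u ,
\]
where $u$ is integer valued and supported in $\bigcup_{i<qh}T^iJ$. This set has measure at most $qh\delta<\varepsilon$.

Finally, $T'$ maps $[\ell-\delta,\ell)=\bigcup_{\beta\ne\alpha_0}I'_\beta$ onto $[0,\delta)$. So $\one_J$ is cohomologous to $\one_{[\ell-\delta,\ell)}$. By \eqref{star}, the latter induces on $[0,\ell)$ the same function as $\hat v$, where $v=B_\xi^{-1}v_*$. Hence $(t',c+qv)$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
For (a), we must find $t$ such that $\cE(\one_{[0,t)})$ equals a given group $\Sigma$ with $\Z\subset\Sigma\subset\Q$. Write $\Sigma=\bigcup_kq_k^{-1}\Z$, with $q_0=1$ and $q_k\mid q_{k+1}$. Enumerate $\Q\setminus\Sigma$, if it is nonempty, as $s_1,s_2,\dots$. Let $Q_k$ be a common multiple of $q_k$ and of the denominators of $s_1,\dots,s_k$. Let $z_0=\Omega_\pi e_{\alpha_0}$. It is a nonzero vector with entries in $\{0,\pm1\}$.

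Starting from $(t_0,c_0)=(0,0)$, we construct admissible pairs $(t_k,c_k)$ with
\begin{equation}\label{cong}
c_k\equiv q_kz_0\pmod{Q_k\Lambda_0}\qquad(k\ge1).
\end{equation}
Given $(t_k,c_k)$, we have $c_k\in q_k\Lambda_0$. We apply Lemma~\ref{move} with
\[
q=q_k,\qquad Q=Q_{k+1},\qquad z=(q_{k+1}z_0-c_k)/q_k ,
\]
and with a number $\varepsilon_k\le2^{-k-2}$ to be specified. This gives $(t_{k+1},c_{k+1})$ and a function $u_k$. Let $t=\lim t_k\in(0,1)$.

Fix $j$. Since $c_j/q_j\in\Z^d$, we have $e(\one_{[0,t_j)}/q_j)=f\circ T/f$ for some $f$ of modulus one. For $k>j$, the function $f\prod_{j\le i<k}e(u_i/q_j)$ solves the same equation with $t_k$ in place of $t_j$. These products are eventually constant at almost every point, because $\sum\varepsilon_i<\infty$. So $1/q_j\in\cE(\one_{[0,t)})$. Hence $\Sigma\subset\cE(\one_{[0,t)})$, and $\cE(\one_{[0,t)})\subset\Q$ by Theorem~\ref{main}.

It remains to choose the $\varepsilon_k$ so as to exclude the $s_i$. Consider the unitary operators $U_{s,x}f=e(-s\one_{[0,x)})\,f\circ T$ on $L^2(I)$. They are strongly continuous in $x$, and $U_{s,x}$ has a nonzero fixed vector exactly when $s\in\cE(\one_{[0,x)})$. Let $(f_j)$ be a dense sequence in $L^2(I)$. For $i\le k$, \eqref{cong} gives $s_ic_k\equiv s_iq_kz_0\not\equiv0\pmod{\Z^d}$. By Corollary~\ref{rational}, $U_{s_i,t_k}$ has no nonzero fixed vector. By the mean ergodic theorem there is $N_k$ such that
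\[
\Big\|\frac1{N_k}\sum_{n<N_k}U_{s_i,x}^nf_j\Big\|_2<\frac1k\qquad(i,j\le k)
\]
for $x=t_k$, and hence for all $x$ near $t_k$. We take $\varepsilon_k,\varepsilon_{k+1},\dots$ so small that this holds for $x=t$. Then the projection of each $f_j$ to the fixed vectors of $U_{s_i,t}$ has norm at most $1/k$ for all large $k$. So $s_i\notin\cE(\one_{[0,t)})$, which proves (a).

For (b), a group of rank one is a real multiple of a group $\Sigma$ as above. It is realized by a multiple of $N^{-1}S_N\one_{[0,t)}$. The trivial group is realized by $\hat h$ for almost every $h\in\R^d_+$, by the weak mixing theorem for special flows in \cite{AF}.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We take a typical $\lambda\in\Delta$. In particular $\log\|A_n\|=o(n)$.

(a) Let $M\in\Lambda^{g+1}$ have linearly independent columns, the first of which is positive. Since $\dim E^s=g$, there is a Euclidean unit vector $\tau$ with $v=M\tau\in E^s$. If the coordinates of $\tau$ were rationally dependent, $v$ would lie in a rational subspace of $H$ of dimension at most $g$. There are countably many such subspaces, so Lemma~\ref{transv} excludes this almost surely.

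Every Birkhoff sum splits into values of the induced functions, with at most $2\|A_n\|$ terms of level $n$ for each $n$. So the Birkhoff sums of $\hat v$ are bounded by $2\sum_n\|A_n\|\,|A_{0,n}v|<\infty$. Hence $\hat v$ is a real coboundary and has integral zero. Let $\Phi$ equal, on $I_\alpha$, row $\alpha$ of $M$ minus $v_\alpha\tau$. Then $\Phi$ takes values in $\tau^\perp$, and $\Phi\equiv-\hat v\tau$ is a coboundary modulo $\Z^{g+1}$. But $\int\Phi=\lambda^tM\ne0$.

(b) By \eqref{lengths}, $1/\ell_{n-1}\le h_\alpha^{(n)}\le1/(c_0\ell_n)$ and $\ell_n\le d^{-n}$. Put $\varepsilon_n=n^{-2}\|A_n\|^{-1}$. We construct functions $r_n$, constant on the floors of level $n$, whose induced functions on $I^{(n)}$ are given by vectors $z_n\in\Z^d$. We start with $r_0=1$.

Since $\sqrt2$ is badly approximable, there is $w_n\in\Z^d$ with $0\le w_{n,\alpha}\le C/\varepsilon_n$ such that $z_n=A_{n-1}z_{n-1}+w_n$ satisfies $\dist(\sqrt2z_n,\Z^d)\le\varepsilon_n$. We obtain $r_n$ from $r_{n-1}$ by distributing $w_{n,\alpha}$ equally among the top $\lceil h_\alpha^{(n)}/n^2\rceil$ floors over $I_\alpha^{(n)}$. Then
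\[
0\le r_n-r_{n-1}\le\ell_ne^{o(n)} .
\]
There are $O(1/\ell_n)$ floors of level $n$, so the $p$-variation seminorm of $r_n-r_{n-1}$ is at most $\ell_n^{1-1/p}e^{o(n)}$. This is summable for every $p>1$. Hence $r_n$ converges uniformly to a function $r\ge1$ of finite $p$-variation for all $p>1$.

Let $s\in\{1,\sqrt2\}$, and define $f_n(T^jx)=e(sS_jr_n(x))$ for $x\in I_\alpha^{(n)}$ and $0\le j<h_\alpha^{(n)}$. Then $f_n\circ T=e(sr_n)f_n$ outside the top floors, which have total measure $\ell_n$. The floors modified at step $n+1$ have total measure at most $n^{-2}+\ell_{n+1}$. Outside them, $f_{n+1}/f_n=e(s\zeta)$, where $\zeta$ is a sum of at most $\|A_n\|$ coordinates of $z_n$. So $|f_{n+1}-f_n|\le2\pi n^{-2}$ there. By the Borel--Cantelli lemma, $f_n$ converges almost everywhere to a function $f$ of modulus one, and $f\circ T=e(sr)f$. Thus $s\in\cE(r)$.
\end{proof}

\end{document}
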